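\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Iso}{\operatorname{Iso}}

\title{Continua with a prescribed arc-free group of homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which topological groups occur as the full homeomorphism group of a compact Hausdorff space.

1) Every completely metrizable group without arcs occurs, and so does every Weil complete group without arcs. This solves the realization problem in two classes. A locally compact group occurs if and only if it is totally disconnected, and a finite-dimensional Polish group occurs if and only if it contains no arc.

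2) Every closed group of isometries of a complete separable metric space without arcs is the homeomorphism group of a \emph{metrizable} continuum.

The construction develops the device by which Downarowicz, Snoha and Tywoniuk obtained Slovak spaces.

\medskip\noindent
\textbf{Keywords:} Group of homeomorphisms, Polish group, Locally compact group, Continuum, Path-component, Greatest ambit.

\noindent
\textbf{MSC:} 54H11 (primary), 54H15, 54F15, 22D05, 57S05 (secondary).
\end{abstract}

\section{Introduction}

The self-homeomorphisms of a compact Hausdorff space $X$ form a topological group $H(X)$ under the compact-open topology. Call a topological group \emph{representable} if it is isomorphic, as a topological group, to some $H(X)$. The realization problem asks which groups are representable, and which of them can be represented with $X$ metrizable. For isometries the analogous problem has a simple answer, since every Polish group is the isometry group of a Polish metric space \cite{GK}. For homeomorphisms there are obstructions, and the state of the problem is as follows.

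\begin{enumerate}
\item[(1)] If the topology of the group is ignored, every group occurs, by a theorem of de Groot \cite{dG}. Every countable group is the homeomorphism group of a Peano continuum \cite{dGW}.
\item[(2)] Keesling \cite{K1} proved that, for metrizable $X$, a locally compact $H(X)$ is zero-dimensional. Hofmann and Morris \cite{HM1} proved, without metrizability, that a compact $H(X)$ is profinite.
\item[(3)] Conversely, every metrizable profinite group is the homeomorphism group of a metrizable continuum (Gartside and Glyn \cite{GG}). Hofmann and Morris conjectured that every profinite group is representable and confirmed this for monothetic ones \cite{HM2}.\footnote{We recall that a proof of the conjecture, based on profinite graphs, has been announced by M.~Cizek. No novelty is claimed here for compact groups.}
\item[(4)] We know of no earlier characterization of the representable groups among all locally compact groups, or among finite-dimensional Polish groups. In the latter class the criterion cannot be zero-dimensionality, because the homeomorphism group of the Menger curve is one-dimensional \cite{OT}.
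\end{enumerate}

We show that the decisive property is the absence of arcs.

\begin{enumerate}
\item[(a)] If a group without arcs is completely metrizable or Weil complete, then it is the homeomorphism group of a continuum, see Theorem~\ref{T:main}. In particular, every totally disconnected Polish group is representable.
\item[(b)] A locally compact group is representable if and only if it is totally disconnected. A finite-dimensional Polish group is representable if and only if it contains no arc. See Corollary~\ref{C:class}. This settles both problems in (4).
\item[(c)] Every closed group of isometries of a complete metric space $M$ without arcs is the homeomorphism group of a continuum, which can be taken metrizable when $M$ is separable, see Theorem~\ref{T:metric}. This covers all closed subgroups of $S_\infty$ and all arc-free Polish groups with a complete left-invariant metric.
\end{enumerate}

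We do not characterize representability among infinite-dimensional groups that contain arcs. Also, the continua obtained in (a) are in general not metrizable, and (c) may not reach every arc-free Polish group.

The idea comes from the construction of Slovak spaces by Downarowicz, Snoha and Tywoniuk \cite{DST}. They insert topologist's sine curves along an orbit, so that the closure of each of the resulting path-components points to the next one. The dynamics can then be read from the topology, and every homeomorphism has to respect it. We let the closure of a path-component point to a whole invariant set of a group action. The number of path-components pointing to a set serves as its label, much as orders of branch points serve as labels in \cite{dGW}. Such marks cannot by themselves prevent a homeomorphism from being deformed continuously, and this is where the absence of arcs is used.

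\section{Preliminaries}

All spaces and groups are Hausdorff, and $\N=\{1,2,\dots\}$. A \emph{continuum} is a nonempty compact connected space, not necessarily metrizable. A space is \emph{arc-free} if it contains no copy of $[0,1]$. Equivalently, every continuous map from an interval into it is constant.

The identity of a group $G$ is denoted by $e$. A \emph{$G$-space} is a compact space $Y$ with a jointly continuous action of $G$. We call it \emph{faithful} if the resulting homomorphism $G\to H(Y)$ is a topological embedding. A group is \emph{Weil complete} if it is complete in its left (equivalently, right) uniformity. A \emph{one-parameter subgroup} is a continuous homomorphism $\R\to G$.

We use the following known facts.

\begin{enumerate}
\item[(G1)] Locally compact groups are Weil complete. In a completely metrizable group, every sequence which is both left and right Cauchy converges \cite{AT}.
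\item[(G2)] A locally compact group which is not totally disconnected has a nontrivial one-parameter subgroup \cite{MZ}.
\item[(G3)] If the compact metrizable subspaces of a topological group have bounded dimension, then the finer group topology generated by the path-components of open sets makes it a Lie group \cite[Section 7]{GP}. Both topologies have the same paths. Hence, if such a group contains an arc, it has a nontrivial one-parameter subgroup.
\item[(G4)] Every group $G$ is a dense subspace of a $G$-space $S$, its \emph{greatest ambit}, with the following properties \cite{U}. The action extends left translation. Every bounded right uniformly continuous function on $G$ extends continuously to $S$. For every point $z$ of a $G$-space $Z$, the map $g\mapsto gz$ extends to a continuous equivariant map $q\mapsto qz$ of $S$ onto $\overline{Gz}$.
\end{enumerate}

For $a\in G$, the map $q\mapsto qa$ is a homeomorphism of $S$ which carries $G$ onto $G$. If $G$ is metrizable, then each $a\in G$ is a $G_\delta$ point of $S$, being the only zero of the extension of the distance to $a$ in a bounded right-invariant metric. The next lemma recognizes the points of $G$ inside $S$.

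\begin{lemma}\label{L:ambit}
Let $q\in S$ and $e\in\overline{Gq}$. Suppose that either $G$ is Weil complete, or $G$ is completely metrizable and $q$ is a $G_\delta$ point of $S$. Then $q\in G$.
\end{lemma}

\begin{proof}
Take a net $(g_i)$ in $G$ converging to $q$. In the second case $q$ has a countable base of neighborhoods, and we take a sequence.

Let $d$ be a bounded continuous left-invariant pseudometric on $G$, and put $\psi(g)=d(g,e)$. We have
\[
|\psi(ug)-\psi(g)|=|d(g,u^{-1})-d(g,e)|\le d(u^{-1},e),
\]
so $\psi$ extends continuously to $S$. Given $\epsilon>0$, there is $a\in G$ with $\psi(aq)<\epsilon$. Then $d(g_i,a^{-1})=\psi(ag_i)<\epsilon$ eventually. Thus $(g_i)$ is left Cauchy, which settles the first case.

In the second case, suppose that $(g_i)$ is not Cauchy in a bounded right-invariant compatible metric. Then it has either a uniformly separated subsequence or two inequivalent Cauchy subsequences. Either way, it has two subsequences whose ranges are at a positive distance. The distance to one of these ranges is a right uniformly continuous function with no limit along $(g_i)$, contrary to (G4). So $(g_i)$ is also right Cauchy, and (G1) gives $q\in G$.
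\end{proof}

\section{Flows in homeomorphism groups; the obstruction}

The negative half of our characterizations rests on the possibility of changing the speed of a flow. This observation goes back to Keesling \cite{K1,K2}, see also \cite{HM1}. We include a short proof of the version that we need.

\begin{proposition}\label{P:flow}
Let $X$ be compact and suppose that $H(X)$ has a nontrivial one-parameter subgroup $(\phi_s)$. Then $H(X)$ is not Weil complete, and it contains cubes of all finite dimensions.
\end{proposition}

\begin{proof}
For a continuous $w:X\to\R$ put $h_w(x)=\phi_{w(x)}(x)$. Suppose that $|w(\phi_sx)-w(x)|\le L|s|$ for all $s,x$, where $L<1$. Then $s\mapsto s+w(\phi_sx)$ is an increasing bijection of $\R$ commuting with the translations by the periods of $x$. So $h_w$ is bijective on each orbit, and $h_w\in H(X)$.

Choose $x_0$ and $\epsilon>0$ so that $s\mapsto\phi_sx_0$ is injective on $[-2\epsilon,2\epsilon]$. By Tietze's theorem there is a continuous $v:X\to[0,\epsilon]$ with $v(\phi_sx_0)=\min\{\epsilon,|s|\}$ for $|s|\le2\epsilon$. Define
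\[
u(x)=\min_{|s|\le\epsilon}\bigl(v(\phi_sx)+|s|\bigr)=\inf_{s\in\R}\bigl(v(\phi_sx)+|s|\bigr).
\]
The first formula shows that $u:X\to[0,\epsilon]$ is continuous and that $u(\phi_sx_0)=|s|$ for $|s|\le\epsilon$. The second shows that $|u(\phi_sx)-u(x)|\le|s|$ for all $s,x$.

As $\lambda\uparrow1$, the homeomorphisms $h_{\lambda u}$ converge uniformly to $h_u$, so they form a right Cauchy net. The map $h_u$ sends $\phi_sx_0$ to $x_0$ for all $s\in[-\epsilon,0]$, so this net has no limit in $H(X)$.

Next, let $W$ be the set of $\frac12$-Lipschitz functions $w:[0,\epsilon]\to[0,\epsilon]$, with the uniform metric. The map $w\mapsto h_{w\circ u}$ from $W$ to $H(X)$ is continuous. It is injective because $h_{w\circ u}(\phi_sx_0)=\phi_{s+w(s)}x_0$ for $s\in[0,\epsilon]$. Since $W$ contains cubes of all finite dimensions, so does $H(X)$.
\end{proof}

\section{Marking invariant sets by sine curves}

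This section contains the construction on which all our realization results are based.

\begin{definition}
Let $\A$ be a family of closed subsets of a compact space $Y$, and let $A\in\A$. A homeomorphism of $A$ is \emph{admissible} if it maps every member of $\A$ contained in $A$ onto itself.
\end{definition}

\begin{theorem}\label{T:marks}
Let $Y$ be a faithful $G$-space, and let $\A$ be a family of closed $G$-invariant subsets of $Y$ with $Y\in\A$. Assume the following.
\begin{enumerate}
\item[(A1)] The intersection of every nonincreasing sequence of members of $\A$ is nonempty and path-connected. In particular, this holds for each member.
\item[(A2)] If $A\in\A$ and $h_t$, $t\in[0,1]$, are admissible homeomorphisms of $A$ such that $(t,y)\mapsto h_t(y)$ is continuous, then $h_t$ does not depend on $t$.
\item[(A3)] Every admissible homeomorphism of $Y$ is given by an element of $G$.
\end{enumerate}
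Then $G\cong H(X)$ for some continuum $X$. If $Y$ is metrizable and $\A$ is countable, then $X$ can be taken metrizable.
\end{theorem}

\begin{proof}
For a nondegenerate interval $J=[a,b]\subset(0,1]$ put
\[
\sigma_J(t)=a+(b-a)\sin^2(1/t),\qquad t\in(0,1].
\]
The set of cluster values of $\sigma_J$ at $0$ is $J$.

\smallskip
\emph{Step 1: the space.} We build a rooted tree $V$ by induction on depth. Each vertex $v$ receives a set $A_v\in\A$, an interval $I_v$, and a continuous curve $\rho_v:I_v\to[0,1]^V$. The coordinates of $\rho_v$ vanish except at $v$ and its ancestors, so they are known before the rest of the tree is built.

For the root $o$, of depth $0$, let $A_o=Y$ and $I_o=[0,1]$, and let the $o$-th coordinate of $\rho_o(t)$ be $t$.

Let $v$ have depth $k$. A \emph{site} at $v$ is a triple $c=(v,J,A)$ such that
\begin{itemize}
\item $A\in\A$ and $A\subset A_v$;
\item $J\subset(0,1]$ is a nondegenerate closed interval with rational endpoints;
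\item every coordinate of $\rho_v$ oscillates on $J$ by at most $2^{-k}$.
\end{itemize}
To each site $c$ assign a nonzero cardinal $\kappa(c)$, in such a way that \emph{different sites receive different cardinals}. If $\A$ is countable, we use distinct powers of the $(k+1)$-st prime at depth $k$, and then $V$ is countable. In general we use distinct cardinals larger than all those used at smaller depths.

For each site $c=(v,J,A)$, give $v$ exactly $\kappa(c)$ new children. For such a child $w$ write $w^-=v$, $J_w=J$, $A_w=A$ and $I_w=(0,1]$. Obtain $\rho_w(t)$ from $\rho_v(\sigma_J(t))$ by placing $t$ at the $w$-th coordinate.

Let $X$ be the set of all $(y,\tau)\in Y\times[0,1]^V$ such that, for every $w\ne o$ with $\tau_w>0$,
\begin{equation}\label{E:X}
y\in A_w,\qquad \tau_{w^-}=\sigma_{J_w}(\tau_w),\qquad \tau_{w'}=0\ \text{ for all other children $w'$ of $w^-$}.
\end{equation}
For each $w$, the conjunction of $\tau_w>0$ and the failure of \eqref{E:X} is an open condition. So $X$ is compact. It is metrizable if $Y$ is metrizable and $V$ is countable.

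The group $G$ acts on $X$ through the first coordinate. Since $Y\times\{\rho_o(0)\}$ is an invariant copy of $Y$, the $G$-space $X$ is faithful. It remains to prove that $X$ is connected and that all its homeomorphisms come from $G$.

\smallskip
\emph{Step 2: the path-components.} For $(y,\tau)\in X$, the set $\{o\}\cup\{w:\tau_w>0\}$ contains the parent of each of its non-root elements, and at most one child of each vertex. It is therefore a finite or infinite chain issuing from the root, which we call the \emph{branch} of $(y,\tau)$.

The points whose branch ends at $v$ form the path-connected set
\[
P_v=A_v\times\rho_v(I_v).
\]
Now let $(y,\tau)$ have an infinite branch $v_0,v_1,\dots$. Then $\tau_{v_k}\in J_{v_{k+1}}$, and $\tau$ agrees with $\rho_{v_k}(\tau_{v_k})$ at $v_0,\dots,v_k$. By the oscillation condition, these coordinates are determined by the branch up to an error of $2^{-k}$. As $k$ is arbitrary, the branch determines $\tau$. Thus the points with this branch form the set $\bigl(\bigcap_kA_{v_k}\bigr)\times\{\tau\}$, which is compact and, by (A1), path-connected. Moreover, $(y,\tau)$ is the limit of the points $(y,\rho_{v_k}(\tau_{v_k}))$, so $\bigcup_vP_v$ is dense in $X$.

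The branch is constant along every path in $X$. Otherwise, for some $w\ne o$, there would be a subpath on which $\tau_w$ is positive except at one endpoint, where it vanishes. On approaching that endpoint, $\tau_{w^-}=\sigma_{J_w}(\tau_w)$ would have both ends of $J_w$ as cluster values, contradicting continuity. Hence the sets just described are exactly the path-components of $X$.

If $w$ is a child created for the site $c=(v,J,A)$, then
\[
\overline{P_w}\setminus P_w=L_c,\qquad\text{where}\quad L_c=A\times\rho_v(J)\subset P_v.
\]
It follows that $\bigcup_vP_v$ is connected, so $X$ is a continuum. It also follows that the noncompact path-components of $X$ are precisely the $P_w$ with $w\ne o$.

\smallskip
\emph{Step 3: reading the marks.} Different sites $c$ give different sets $L_c$. Thus $L_c$ equals $\overline P\setminus P$ for exactly $\kappa(c)$ noncompact path-components $P$. This description uses only the topology of $X$, and $\kappa$ is injective. Consequently, every $h\in H(X)$ satisfies
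\begin{equation}\label{E:L}
h(L_c)=L_c\quad\text{for all sites }c.
\end{equation}

Fix $h\in H(X)$, $v\in V$ and $t\in I_v$. Let $A\in\A$, $A\subset A_v$, and $y\in A$. By continuity of $\rho_v$ there are sites $(v,J_i,A)$ whose intervals $J_i$ converge to $\{t\}$. Choose $t_i\in J_i$. By \eqref{E:L}, we have $h(y,\rho_v(t_i))\in A\times\rho_v(J_i)$. In the limit,
\[
h(y,\rho_v(t))\in A\times\{\rho_v(t)\}.
\]
The same applies to $h^{-1}$, and $A=A_v$ is allowed. Therefore
\[
h(y,\rho_v(t))=(h_{v,t}(y),\rho_v(t))\qquad(y\in A_v),
\]
where $h_{v,t}$ is an admissible homeomorphism of $A_v$.

\smallskip
\emph{Step 4: conclusion.} By (A2), $h_{v,t}$ does not depend on $t$, and we denote it by $h_v$. By (A3), $h_o$ is given by some $g\in G$.

Let $w$ be a child of $v$, let $a$ be the left endpoint of $J_w$, and let $y\in A_w$. The points $(y,\rho_w(1/(i\pi)))$ converge to $(y,\rho_v(a))$ as $i\to\infty$. By continuity of $h$ we get $h_w(y)=h_v(y)$. Induction on depth now shows that $h=g$ on every $P_v$. By density, $h=g$ on $X$.
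\end{proof}

\section{Groups without arcs}

\begin{theorem}\label{T:main}
Let $G$ be an arc-free topological group which is completely metrizable or Weil complete. Then $G$ is topologically isomorphic to $H(X)$ for some continuum $X$.
\end{theorem}

We first describe the data to which Theorem~\ref{T:marks} will be applied. Let $S$ be the greatest ambit of $G$, and let
\[
C=(S\times[0,1])/(S\times\{0\})
\]
be its cone. We write the points of $C$ as $\lambda q$, call $\lambda$ the \emph{height}, and denote the apex by $0$. The group acts by $g(\lambda q)=\lambda(gq)$, and scalars $\mu\in[0,1]$ act by $\mu(\lambda q)=(\mu\lambda)q$.

Put $Y=C^{\N}$, with both actions defined coordinatewise. The first $N$ coordinates of $y$ are denoted by $y|_N$. The orbit map of $y^*=(1e,0,0,\dots)$ is an embedding of $G$, so $Y$ is a faithful $G$-space.

For $N\in\N$ and $z\in C^N$, define $\pi_z:Y\to Y$ by
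\[
\pi_z(y)=(\lambda(qz),y_1,y_2,\dots),\qquad\text{where }y_1=\lambda q.
\]
Here the block $\lambda(qz)$ occupies the first $N$ coordinates, and it is zero if $y_1=0$. By (G4), $\pi_z$ is an embedding which commutes with $G$ and with scalars. Let $\A$ consist of $Y$ and the images of $Y$ under all finite compositions of such maps.

\begin{lemma}\label{L:cone}
Let $G$ be as in Theorem~\ref{T:main}. If $h\in H(Y)$ maps each set $\pi_z(Y)$ onto itself, then $h$ is given by an element of $G$.
\end{lemma}

\begin{proof}
Fix $y\in Y$ and $N\in\N$. For $K\ge N$, put $y^K=\pi_{y|_K}(y^*)$. This point agrees with $y$ in the first $K$ coordinates. Since $h(y^K)\in\pi_{y|_K}(Y)$, the block $h(y^K)|_N$ belongs to the compact set $\{\mu(q(y|_N)):\mu\in[0,1],\ q\in S\}$. Letting $K\to\infty$ gives
\begin{equation}\label{E:cone}
h(y)|_N=\mu\bigl(q(y|_N)\bigr)\quad\text{for some }\mu\in[0,1],\ q\in S.
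\end{equation}
The same holds for $h^{-1}$.

Call $y$ \emph{simple} if it has at least one, but only finitely many, nonzero coordinates, each of the form $\lambda a$ with $a\in G$. Simple points are dense in $Y$.

Let $y$ be simple, with $y_n=\lambda a\ne0$, and let $N\ge n$. Apply \eqref{E:cone} to $h$ at $y$ and to $h^{-1}$ at $h(y)$. Comparing heights at the $n$-th coordinate shows that both scalars equal $1$. Thus $h(y)_n=\lambda(qa)$ and $a\in\overline{G(qa)}$. The last set is invariant, so it contains $e$.

If $G$ is metrizable, then $y$ is a $G_\delta$ point of $Y$, because each of its coordinates is a $G_\delta$ point of $C$. Hence $h(y)$ is a $G_\delta$ point of $Y$, and so $qa$ is a $G_\delta$ point of $S$.

Under either hypothesis on $G$, Lemma~\ref{L:ambit} now gives $qa\in G$, that is, $q\in G$. The element $q$ is determined by $h(y)_n$, so it does not depend on $N$. We have shown that
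\[
h(y)=g(y)y\quad\text{for a unique }g(y)\in G.
\]

Let $y$ and $y'$ be simple, and choose $m$ with $y_m=y'_m=0$. Starting from $y$, raise the $m$-th coordinate from $0$ to $1e$ through the points $\lambda e$. Then scale all the other coordinates down to $0$. This is a path of simple points.

Near any parameter value, some coordinate of this path has the form $\lambda a$, with $a\in G$ fixed and $\lambda>0$. The same coordinate of the image under $h$ is $\lambda(g(\cdot)a)$. Hence $g(\cdot)$ is continuous along the path. It is constant there, because $G$ is arc-free.

The analogous path from $y'$ has the same endpoint, so $g(y)=g(y')$. Thus $h$ agrees with a single element of $G$ on a dense set, and hence everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The members of $\A$ are closed, invariant and stable under scalars. This gives (A1), since every point can be scaled to $(0,0,\dots)$. Condition (A3) follows from Lemma~\ref{L:cone}.

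For (A2), write $A=j(Y)$, where $j$ is the identity or a finite composition of maps $\pi_z$. Every set $j(\pi_z(Y))$ is a member of $\A$ contained in $A$. So, if $h_t$ is admissible, Lemma~\ref{L:cone} shows that $j^{-1}h_tj$ is given by some $g_t\in G$. The map $t\mapsto g_ty^*$ is continuous, hence so is $t\mapsto g_t$. As $G$ is arc-free, $g_t$ is constant. Theorem~\ref{T:marks} completes the proof.
\end{proof}

Combining this with the obstruction of Section 3, we obtain the characterizations announced in the Introduction.

\begin{corollary}\label{C:class}
\begin{enumerate}
\item[(i)] A locally compact group is representable if and only if it is totally disconnected.
\item[(ii)] A completely metrizable group whose compact subsets have bounded dimension is representable if and only if it is arc-free. In particular, this holds for finite-dimensional Polish groups.
\end{enumerate}
In both cases the representing space can be chosen connected.
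\end{corollary}

\begin{proof}
Sufficiency follows from Theorem~\ref{T:main} and (G1). If the stated condition fails, then (G2) or (G3) provides a nontrivial one-parameter subgroup. By Proposition~\ref{P:flow}, a representable group with such a subgroup is not Weil complete, hence not locally compact, and it contains cubes of all finite dimensions.
\end{proof}

\begin{question}
Can a Weil complete group $H(X)$ contain an arc?
\end{question}

By Theorem~\ref{T:main} and Proposition~\ref{P:flow}, the only undecided Weil complete groups are those which have arcs but no nontrivial one-parameter subgroups.

\section{Metrizable continua}

We now replace the greatest ambit by a space of Lipschitz functions, a standard source of compact $G$-spaces (see \cite{U}). The isometry group $\Iso(M)$ carries the topology of pointwise convergence.

\begin{theorem}\label{T:metric}
Let $(M,d)$ be a nonempty complete arc-free metric space, and let $G$ be a closed subgroup of $\Iso(M)$. Then $G$ is topologically isomorphic to $H(X)$ for some continuum $X$. If $M$ is separable, then $X$ can be taken metrizable.
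\end{theorem}

Let $Y$ be the set of sequences $f=(f_n)_{n\in\N}$ of $1$-Lipschitz functions $M\to[0,1]$, with the topology of pointwise convergence and the pointwise order. It is compact, and it is metrizable if $M$ is separable. The formula $(gf)_n(m)=f_n(g^{-1}m)$ defines a jointly continuous action of $G$.

For $m\in M$ and $0\le\beta<1$, the function
\[
c_{m,\beta}=\min\{1,\ \beta+d(\cdot,m)\}
\]
is called a \emph{cone} with \emph{vertex} $m$. For fixed $\beta$, the map $m\mapsto c_{m,\beta}$ is an equivariant embedding, as one sees by evaluating cones at the vertex of a given one. Hence $Y$ is a faithful $G$-space. Since $M$ is arc-free, we also obtain:
\begin{equation}\label{E:path}
\text{every continuous path of cones with a fixed $\beta$ is constant.}
\end{equation}

Fix a dense set $M_0\subset M$, countable if $M$ is separable. For a nonempty finite set $E\subset\N\times M_0\times(\mathbb Q\cap(0,1))$, let
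\[
U_E=\{f\in Y:\ \exists g\in G\ \ \forall(n,m,\alpha)\in E\quad f_n(gm)<\alpha\}.
\]
This set is open and invariant. Let $\A$ consist of $Y$ and all finite intersections of the sets $Y\setminus U_E$. The family $\A$ is countable if $M$ is separable.

Every $A\in\A$ contains the point $\mathbf 1$ whose coordinates are all identically $1$. It is \emph{upward closed}, meaning that $f\in A$ and $f'\ge f$ imply $f'\in A$. Membership in $A$ depends on finitely many of the functions $f_n$.

Write $f\sim f'$ if $f$ and $f'$ belong to the same sets $U_E$. Since $\A$ is closed under finite intersections, every admissible homeomorphism $h$ of a member of $\A$ satisfies $h(f)\sim f$.

If $f\sim f'$, then for every finite $T\subset\N\times M$ and every $\epsilon>0$ there is $g\in G$ with
\begin{equation}\label{E:sim}
f'_n(gm)<f_n(m)+\epsilon\quad\text{for all }(n,m)\in T.
\end{equation}
Indeed, the pairs with $f_n(m)>1-\epsilon$ impose no condition. For each remaining pair, choose $m_0\in M_0$ with $d(m,m_0)<\epsilon/4$, and a rational $\alpha$ with $f_n(m_0)<\alpha<f_n(m_0)+\epsilon/4$. The triples $(n,m_0,\alpha)$ form a set $E$ with $f\in U_E$. Any $g$ witnessing $f'\in U_E$ satisfies \eqref{E:sim}.

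Given $s=(s_1,\dots,s_k)\in M^k$ and a matrix $r=(r_{n,i})\in[0,1]^{\N\times\{1,\dots,k\}}$, define $F(s,r)\in Y$ by
\[
F(s,r)_n(m)=\min\Bigl\{1,\ \min_i\bigl(r_{n,i}+d(m,s_i)\bigr)\Bigr\}.
\]
Say that row $p$ \emph{isolates} $i$ if $r_{p,i}<1$ and all other entries of this row equal $1$. In that case $F(s,r)_p$ is a cone with vertex $s_i$. We call $r$, and also the point $F(s,r)$, \emph{simple} if every $i$ is isolated by some row.

\begin{lemma}\label{L:dense}
Simple points are dense in every $A\in\A$.
\end{lemma}

\begin{proof}
Let $f\in A$ and $s\in M^k$. Take any $N$ so large that membership in $A$ depends only on the first $N$ functions. Put $r_{n,i}=f_n(s_i)$ for $n\le N$, put $r_{N+i,i}=0$ for $i\le k$, and let all other entries be $1$. Then $r$ is simple. For $n\le N$ we have $F(s,r)_n\ge f_n$, with equality at $s_1,\dots,s_k$. So $F(s,r)\in A$, and such points approximate $f$.
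\end{proof}

\begin{lemma}\label{L:class}
If $r$ is simple and $f'\sim F(s,r)$, then $f'=F(s',r)$ for some $s'$ in the closure of $Gs$ in $M^k$.
\end{lemma}

\begin{proof}
Put $f=F(s,r)$. By \eqref{E:sim}, there are tuples $s^j\in Gs$ such that
\begin{equation}\label{E:upper}
f'_n(s^j_i)<r_{n,i}+1/j\qquad(n\le j,\ i\le k).
\end{equation}
Let row $p_i$ isolate $i$, and put $\beta_i=r_{p_i,i}$. Take $\epsilon>0$ with $\beta_i+2\epsilon<1$ for all $i$. Let $j$ and $l$ exceed $1/\epsilon$ and all the $p_i$, and fix $(n,m)\in\N\times M$.

Apply \eqref{E:sim} with $f$ and $f'$ interchanged. Together with \eqref{E:upper}, it gives $g\in G$ such that
\[
f_{p_i}(gs_i^j)<\beta_i+2\epsilon,\qquad f_{p_i}(gs_i^l)<\beta_i+2\epsilon\quad(i\le k),\qquad f_n(gm)<f'_n(m)+\epsilon.
\]
Since $f_{p_i}=c_{s_i,\beta_i}$, both $gs_i^j$ and $gs_i^l$ lie within $2\epsilon$ of $s_i$. Hence $d(s_i^j,s_i^l)<4\epsilon$. By completeness, $s^j$ converges to some $s'\in\overline{Gs}$. We also obtain
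\[
f'_n(m)>f_n(gm)-\epsilon\ge F(gs^j,r)_n(gm)-3\epsilon=F(s^j,r)_n(m)-3\epsilon.
\]
Letting $j\to\infty$ and then $\epsilon\to0$ gives $f'\ge F(s',r)$.

On the other hand, \eqref{E:upper} yields $f'_n(s'_i)\le r_{n,i}$. As $f'_n$ is $1$-Lipschitz, $f'\le F(s',r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:metric}]
We verify the hypotheses of Theorem~\ref{T:marks}. An intersection of members of $\A$ contains $\mathbf 1$ and is upward closed. So it contains the segment from each of its points to $\mathbf 1$, which proves (A1).

Let $h_t$ be as in (A2), and let $f=F(s,r)\in A$ with $r$ simple. By Lemma~\ref{L:class}, $h_t(f)=F(s^t,r)$ for some $s^t$. Applying \eqref{E:path} to a row isolating $i$ shows that $s_i^t$ is constant. So $h_t(f)$ is constant, and (A2) follows from Lemma~\ref{L:dense}.

For (A3), let $h$ be an admissible homeomorphism of $Y$. Denote by $b(p,\beta,m)$ the simple point whose $p$-th coordinate is $c_{m,\beta}$ and whose other coordinates are identically $1$. By Lemma~\ref{L:class}, there are maps $\theta_{p,\beta}:M\to M$ such that
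\[
h(b(p,\beta,m))=b(p,\beta,\theta_{p,\beta}(m)).
\]

Let $r$ be simple and write $h(F(s,r))=F(s',r)$. Suppose that row $p$ isolates $i$, and put $\beta=r_{p,i}$. For $\lambda\in[0,1]$, form $r^\lambda$ by replacing every entry $x$ of $r$, except the $(p,i)$-th, with $(1-\lambda)x+\lambda$. The matrix $r^\lambda$ is simple for $\lambda<1$, while $F(s,r^1)=b(p,\beta,s_i)$.

By Lemma~\ref{L:class}, the $p$-th coordinates of the points $h(F(s,r^\lambda))$, $\lambda\in[0,1]$, form a continuous path of cones with the same $\beta$. By \eqref{E:path},
\[
s'_i=\theta_{p,\beta}(s_i).
\]
Taking $k=1$ and a matrix with two isolating rows, we get $\theta_{p,\beta}=\theta_{p',\beta'}$ whenever $p\ne p'$. Hence all these maps equal a single map $\theta$, and
\[
h(F(s,r))=F(\theta s,r)\quad\text{for all simple }r.
\]

Lemma~\ref{L:class} also gives $\theta s\in\overline{Gs}$ for every finite tuple $s$. Thus $\theta$ is a pointwise limit of elements of $G$, and in particular it preserves distances. The same argument for $h^{-1}$ produces an inverse of $\theta$. So $\theta\in\Iso(M)$, and $\theta\in G$ because $G$ is closed. Finally, $h$ agrees with $\theta$ on simple points, hence on $Y$. This proves (A3).
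\end{proof}

\begin{corollary}\label{C:metric}
Each of the following is the homeomorphism group of a metrizable continuum:
\begin{enumerate}
\item[(i)] every closed subgroup of $S_\infty$;
\item[(ii)] every arc-free Weil complete Polish group, in particular every arc-free abelian Polish group.
\end{enumerate}
A Weil complete Polish group which is locally compact or finite-dimensional is the homeomorphism group of a compact metric space if and only if it is arc-free.
\end{corollary}

\begin{proof}
For (i), take $M=\N$ with the discrete metric. For (ii), take $M=G$ with a complete left-invariant metric. The left translations form a closed subgroup of $\Iso(M)$ isomorphic to $G$. The last assertion follows from (ii) and Corollary~\ref{C:class}.
\end{proof}

\begin{example}
Suppose that an abelian Polish group admits a continuous injection into a totally disconnected space. Then it is arc-free, so it is the homeomorphism group of a metrizable continuum. This applies to every proper Polishable subgroup of $\R$, taken with its Polish topology. It also applies to the group of sets $B\subset\N$ with finite norm $\sum_{n\in B}1/n$, under symmetric difference.
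\end{example}

Taking for $M$ the completion of $G$ in a left-invariant metric, we see that Theorem~\ref{T:metric} covers every Polish group whose left completion is arc-free. For the remaining arc-free Polish groups, Theorem~\ref{T:main} separates $G$ from the rest of its greatest ambit by means of $G_\delta$ points. That argument has no counterpart in metrizable spaces.

\begin{question}
Is every arc-free Polish group the homeomorphism group of a metrizable continuum?
\end{question}

\begin{thebibliography}{99}
\bibitem{AT} A. Arhangel'skii, M. Tkachenko, \emph{Topological Groups and Related Structures}, Atlantis Press, 2008.
\bibitem{DST} T. Downarowicz, \v L. Snoha, D. Tywoniuk, Minimal spaces with cyclic group of homeomorphisms, J. Dynam. Differential Equations 29 (2017), 243--257.
\bibitem{GK} S. Gao, A. S. Kechris, On the classification of Polish metric spaces up to isometry, Mem. Amer. Math. Soc. 161 (2003), no. 766.
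\bibitem{GG} P. Gartside, A. Glyn, Autohomeomorphism groups, Topology Appl. 129 (2003), 103--110.
\bibitem{GP} A. M. Gleason, R. S. Palais, On a class of transformation groups, Amer. J. Math. 79 (1957), 631--648.
\bibitem{dG} J. de Groot, Groups represented by homeomorphism groups I, Math. Ann. 138 (1959), 80--102.
\bibitem{dGW} J. de Groot, R. J. Wille, Rigid continua and topological group-pictures, Arch. Math. 9 (1958), 441--446.
\bibitem{HM1} K. H. Hofmann, S. A. Morris, Compact homeomorphism groups are profinite, Topology Appl. 159 (2012), 2453--2462.
\bibitem{HM2} K. H. Hofmann, S. A. Morris, Representing a profinite group as the homeomorphism group of a continuum, preprint, 2011.
\bibitem{K1} J. Keesling, Locally compact full homeomorphism groups are zero dimensional, Proc. Amer. Math. Soc. 29 (1971), 390--396.
\bibitem{K2} J. Keesling, Using flows to construct Hilbert space factors of function spaces, Trans. Amer. Math. Soc. 161 (1971), 1--24.
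\bibitem{MZ} D. Montgomery, L. Zippin, \emph{Topological Transformation Groups}, Interscience, 1955.
\bibitem{OT} L. G. Oversteegen, E. D. Tymchatyn, On the dimension of certain totally disconnected spaces, Proc. Amer. Math. Soc. 122 (1994), 885--891.
\bibitem{U} V. V. Uspenskij, Compactifications of topological groups, in: \emph{Proceedings of the Ninth Prague Topological Symposium (2001)}, Topology Atlas, 2002, 331--346.
\end{thebibliography}

\end{document}
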